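\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\xx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Convergent DPW potentials for Lawson surfaces]{Convergent Fuchsian DPW potentials for Lawson surfaces of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lawson surface $\xi_{1,g}$ is generated by a Fuchsian DPW potential $\eta_t$, $t=\frac1{2g+2}$, which is known to be real analytic in $t\in(0,\frac14]$. We show that $\eta_t$ is holomorphic on a neighbourhood of the closed disc $|t|\le\frac14$. Its Taylor series at $t=0$ therefore converges for every $g\ge1$, as conjectured by Charlton, Heller, Heller and Traizet. The potential also continues along the whole non-resonant interval $(-\frac12,\frac12)$. For the area we determine the radius of convergence. It is the modulus of a singular point on the line $\Re t=\frac14$ and lies between $0.284$ and $0.296$.
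\end{abstract}
\maketitle

\section*{Introduction}

Lawson \cite{La} found a closed embedded minimal surface $\xi_{1,g}\subset\mathbb S^3$ of every genus $g$ by repeatedly reflecting a Plateau solution across its geodesic boundary. Kusner's conjecture \cite{Ku} singles these surfaces out as the minimizers of the Willmore energy in their genus, which makes their areas particularly interesting. The construction, however, provides neither a conformal parametrization nor a formula for the area.

Both can be obtained by the DPW method \cite{DPW}. It produces minimal surfaces from holomorphic connections $d+\eta$ that depend on a spectral parameter $\lambda$, have a simple pole with nilpotent residue at $\lambda=0$, and have unitarizable monodromy for $|\lambda|=1$. Heller, Heller and Traizet \cite{HHT,HHT2} solved this monodromy problem for $\xi_{1,g}$ when $t=\frac1{2g+2}$ is small. They also gave an algorithm for the Taylor series at $t=0$ of a Fuchsian potential $\eta_t$ and of the area,
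\begin{equation}\label{series}
\Area(t)=8\pi\Big(1-\sum_{k\text{ odd}}\alpha_kt^k\Big),\qquad \alpha_1=\log2 .
\end{equation}
Heller and Heller \cite[Theorem 3]{HH} then proved that $\eta_t$ exists and is real analytic for all $t\in(0,\frac14]$.

Real analyticity does not say where these series converge. Charlton, Heller, Heller and Traizet \cite{CHHT} proved convergence for $g\ge2.65404$, that is for $|t|\le0.1368$, by a computer assisted implicit function theorem. They conjectured convergence of the potential for all $g\ge1$ and suggested that the area series diverges at $g=0$. The range $g>2$ is still the one recorded in \cite{HH2}.

This paper proves the conjecture. Theorem \ref{main} shows that $\eta_t$ is holomorphic on a disc $|t|<R_\eta$ with $R_\eta>\frac14$, and that it continues to a solution of the monodromy problem for all real $t$ with $0<|t|<\frac12$. Theorem \ref{area} shows that the radius of convergence of \eqref{series} is exactly $|t_*|$ for a point $t_*$ with $\Re t_*=\frac14$, and that
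\[
\tfrac14<R_\eta\le|t_*|,\qquad 0.284<|t_*|<0.296 .
\]
So both series converge at $t=\frac1{2g+2}$, $g\in\mathbb N_0$, if and only if $g\ge1$. We do not decide whether $R_\eta=|t_*|$.

For complex $t$ there is no Plateau problem, so we work with the monodromy. We use the half-trace coordinates of \cite{CHHT} and the Fricke--Vogt relation between them, whose discriminant also appears in \cite{HHT2}. This gives a functional equation for one entire function, which we solve starting from the Clifford torus, the initial surface of the flow in \cite{HHS}. To return to potentials we follow the idea of \cite{HH} that non-trivial holomorphic bundles cannot cross the circle $|\lambda|=1$. There the reason is unitarity, which fails for complex $t$. We replace it by a spectral estimate for Lam\'e's equation.

Decimal bounds are rounded in the safe direction, and each comes from evaluating an elementary function. We write $O^*(e)$ for a quantity of modulus at most $e$.

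\section{The Lawson potentials revisited}

Let $\Sigma=\C P^1\setminus\{z^4=-1\}$, $\delta(z)=-z$, $\tau(z)=1/z$, and $D=\left(\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\right)$, $C=\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$. The trace-free Fuchsian systems on $\Sigma$ with $\delta^*\eta=D^{-1}\eta D$ and $\tau^*\eta=C^{-1}\eta C$ are
\begin{equation}\label{eta}
\eta=\begin{pmatrix}-4az&2\sqrt2\,\big(b(z^2-1)-c(z^2+1)\big)\\2\sqrt2\,\big(b(z^2-1)+c(z^2+1)\big)&4az\end{pmatrix}\frac{dz}{z^4+1}.
\end{equation}
The residues have eigenvalues $\pm t$, where $a^2-b^2-c^2=-t^2$.

Let $d\Phi=\Phi\eta$ on the unit disc, with $\Phi(0)=\mathrm{Id}$. The symmetries fixing $0$, $1$ and $i$ act on solutions through
\[
L_0=D,\qquad L_1=\Phi(1)C\Phi(1)^{-1},\qquad L_2=\Phi(i)CD\Phi(i)^{-1}.
\]
These matrices square to $-\mathrm{Id}$. Their product is conjugate to a local monodromy, so $\frac12\tr(L_0L_1L_2)=\cos2\pi t$. With $\langle X,Y\rangle=-\frac12\tr(XY)$ put
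\[
\fp=\langle L_0,L_1\rangle,\qquad\fq=\langle L_0,L_2\rangle,\qquad\fr=\langle L_1,L_2\rangle .
\]
The Gram determinant of the $L_j$ is $\big(\frac12\tr(L_0L_1L_2)\big)^2$, which means
\begin{equation}\label{fricke}
(\fr-\fp\fq)^2=(1-\fp^2)(1-\fq^2)-\cos^22\pi t .
\end{equation}
We use the following known results. Parts (i)--(iii) and the area formula are from \cite{HHT2,CHHT}, and the continuation in (iv) is from \cite{HH}.

\begin{proposition}\label{known}
There are functions $a,b,c$ of $(t,\lambda)$, real for real arguments, such that $\lambda a,\lambda b,\lambda c$ are holomorphic near $\{0\}\times\overline\D$, $a^2-b^2-c^2=-t^2$, and:
\begin{itemize}
\item[(i)] $a=\frac t2(\lambda^{-1}-\lambda)+O(t^2)$ and $b,c=-\frac t{2\sqrt2}(\lambda^{-1}+\lambda)+O(t^2)$;
\item[(ii)] $a(-\lambda)=-a(\lambda)$ and $b(-\lambda)=-c(\lambda)$;
\item[(iii)] for real $t$, the functions $\fp,\fq$ are real on $\mathbb S^1$ and vanish at the Sym points $\lambda=\pm i$;
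\item[(iv)] the potential $\eta_t$ given by \eqref{eta} continues real analytically to $t\in(0,\frac14]$. At $t=\frac1{2g+2}$ it generates $\xi_{1,g}$, whose area is
\[
\Area(t)=8\pi\Big(1-\frac{(b-c)|_{\lambda=0}}{\sqrt2\,t}\Big).
\]
\end{itemize}
\end{proposition}

\section{Fuchsian systems and Lam\'e equations}

Put $\varpi=\int_0^\infty(1+z^4)^{-1/2}dz$ and $x=\varpi^{-1}\int_0^z(1+z^4)^{-1/2}dz$. Then $z(x)$ is an elliptic function. The involutions $\delta,\tau,\delta\tau$ lift to the half-turns about $0,\frac12,\frac i2$, and the punctures lift to $\frac{1+i}2+\Z[i]$. The function
\[
\Omega(x)=\frac{4\varpi^2z^2}{1+z^4}=-\wp\big(x-\tfrac{1+i}2;\Z[i]\big)
\]
satisfies $\Omega(ix)=-\Omega(x)$ and is non-negative on the real line. Its Fourier coefficients there are $\hat\Omega_0=\pi$ and $|\hat\Omega_n|=2\pi^2n/\sinh\pi n$, so $\int_0^1(\Omega-\pi)^2<5.89$. Consider Lam\'e's equation
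\begin{equation}\label{lame}
\psi''+(E+\mu\Omega)\psi=0,\qquad\mu=4t^2-\tfrac14 .
\end{equation}
Let $\Delta(E)$ be the half trace of its monodromy along $[0,1]$. The half trace along $[0,i]$ is then $\Delta(-E)$.

\begin{lemma}\label{RH}
Let $2t\notin\Z$, and let $(\fp,\fq,\fr)$ solve \eqref{fricke} with Gram matrix of rank at least two. Then one of the following holds.
\begin{itemize}
\item[(a)] These are the coordinates of a unique system \eqref{eta} with eigenvalues $\pm t$. This is an open condition, and $(a,b,c)$ depends holomorphically on $(t,\fp,\fq,\fr)$.
\item[(b)] For some $E$, the monodromies of \eqref{lame} along $[0,1]$ and $[0,i]$ are simultaneously conjugate to $\pm L_1L_0$ and $\pm L_2L_0$. In particular $\fp=\pm\Delta(E)$ and $\fq=\pm\Delta(-E)$.
\end{itemize}
\end{lemma}

\begin{proof}
The Gram matrix and $\tr(L_0L_1L_2)$ determine the triple $(L_j)$ up to conjugation, and locally it can be chosen holomorphically. Indeed, two linear combinations of the $L_j$ span a non-degenerate plane, and a third is determined by its products with these two and with their commutator. The $L_j$ have no common eigenvector, since $\langle\,,\rangle$ has rank one on a Borel subalgebra.

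The orbifold group of $\Sigma/\langle\delta,\tau\rangle$ is the free product of the three half-turns. So the triple defines a flat bundle on $\Sigma$ with an action of the quaternion group $\langle C,D\rangle$, in which $-\mathrm{Id}$ acts by $-1$. As $2t\notin\Z$, it has a unique logarithmic extension $\mathcal O(l)\oplus\mathcal O(-l)$, $l\ge0$, with residue eigenvalues $\pm t$ \cite{De}. The extension is equivariant and varies holomorphically.

If $l=0$, the global sections form the irreducible two-dimensional representation of the quaternion group. Up to scale there is one frame in which the action is by $D$ and $C$, and in this frame the connection has the form \eqref{eta}. Triviality is an open condition, and the global sections vary holomorphically. This gives (a).

If $l>0$, then $\mathcal O(l)$ is invariant under the group, hence not parallel. Its second fundamental form is a non-zero section of $\mathcal O(2-2l)$, so $l=1$ and the section has no zeros. Thus $\mathcal O(1)$ defines an invariant projective structure on $\Sigma$ with regular singularities of exponent difference $2t$. In the coordinate $x$ the exponent difference is $4t$ and the Schwarzian derivative is $\Z[i]$-periodic. Hence it equals $2(E+\mu\Omega)$ for some $E$, which gives (b).
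\end{proof}

\begin{lemma}\label{spectral}
Let $\Re\mu\le0$ and $|\Delta(\pm E)|\le2.76$. Then $\Delta(E)=\cos\sqrt A$ and $\Delta(-E)=\cos\sqrt B$ for some $A,B$ with $|A+B-2\pi\mu|\le1.31|\mu|^2$.
\end{lemma}

\begin{proof}
Write $\Delta(E)=\cos\alpha$ and $\Delta(-E)=\cos\beta$ with $|\Re\alpha|,|\Re\beta|\le\pi$. The product formula for the cosine shows that
\begin{equation}\label{cos}
|\cos\sqrt A|\le2.76\quad\Longrightarrow\quad\Re A\ge-2.81 .
\end{equation}
Also $(\Im\alpha)^2\le3.03$, because $|\cos\alpha|\ge|\sinh\Im\alpha|$. A Floquet solution gives a periodic $f\ne0$ with $Tf=0$, where $T=(\alpha-i\partial_x)^2-E-\mu\Omega$. Pairing with $f$ yields $\Re E\ge\Re\alpha^2$, and likewise $-\Re E\ge\Re\beta^2$. Hence $\Re E\le2.81$ and $|\Re\alpha|\le2.42$.

On functions of mean zero we therefore have $\Re T\ge(2\pi-2.42)^2-3.03-2.81>9$. So we may take $f=1+f_1$ with $f_1$ of mean zero, and $\|f_1\|_2\le\frac19|\mu|\,\|\Omega-\pi\|_2$. The mean of $Tf=0$ gives
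\[
|\alpha^2-E-\pi\mu|=\Big|\mu\int_0^1(\Omega-\pi)f_1\Big|\le\tfrac{5.89}9|\mu|^2 .
\]
Add the corresponding estimate for $\beta^2+E-\pi\mu$.
\end{proof}

\section{A functional equation for the traces}

\subsection{The ansatz}
Put $w_n=4n^2-1$, $U(w)=\prod_{n\ge2}(1-w/w_n)$ and
\[
p_0(w)=\cos\big(\tfrac\pi2\sqrt{1+w}\big)=-\tfrac\pi4w\prod_{n\ge1}\Big(1-\frac w{4n(n+1)}\Big).
\]
Then $p_0'=-\frac\pi4(1-\frac w3)U$. Let $\mathcal B$ be the set of $\xx=(\kappa,\eps,(\eps_n)_{n\ge2})\in\C^2\times\ell^\infty$ with
\[
|\kappa|<20,\qquad|\eps|<0.14,\qquad\sup|\eps_n|<0.015 .
\]
For $\xx\in\mathcal B$ define
\begin{equation}\label{ansatz}
p=p_0-\tfrac\pi4wU\phi,\qquad\phi(w)=\eps+\sum_{n\ge2}\frac{\eps_n}{n^2-1}\,\frac w{w_n-w},
\end{equation}
and $F(s)=(1-p(w)^2)(1-p(-w)^2)$ with $s=w^2$. Motivated by \eqref{fricke}, we look for $\xx$ such that
\begin{equation}\label{FE}
F(s)-\kappa=(u-s)\,r(s)^2
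\end{equation}
for some $u\in\C$ and some entire function $r$. One solution is $\xx=0$, where $F$ equals $F_0=(1-s)\prod_{n\ge1}(1-s/w_n^2)^2$. It will correspond to the Clifford torus.

In the variable $k$ with $w=4k^2-1$ we have
\begin{equation}\label{kform}
p=\cos\pi k+\gamma(k)\,\phi\sin\pi k,\qquad\gamma(k)=\frac{3\pi}{32}\Big(\frac1k+\frac{3k}{k^2-1}\Big).
\end{equation}
For $n\ge2$ the numbers $\gamma_n=\gamma(n)$ satisfy $\frac{3\pi}{8n}\le\gamma_n<0.7364$. Put $k=n+x/\pi$ with $|x|\le\frac12$. Define the small function $\nu$ by $(1+\nu)^2=1+\kappa/(p(-w)^2-1)$, and set $G_n(x)=(-1)^np(w)-1-\nu$. Then
\[
F-\kappa=(p(-w)^2-1)\,G_n\,(G_n+2+2\nu),
\]
and the proof of the next lemma shows that only the factor $G_n$ can vanish.

\begin{lemma}\label{tail}
In $|x|<0.4$ the function $G_n$ has exactly two zeros and exactly one critical point $x_n$. Moreover
\[
|x_n|\le0.2\gamma_n,\qquad|x_n-\gamma_n\eps|\le0.015\gamma_n+0.05\gamma_n^2,\qquad\big|G_n(x_n)+\tfrac43\gamma_n^2\eps_n\big|\le0.019\gamma_n^2 .
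\]
\end{lemma}

\begin{proof}
Write $G_n=\cos x-1+A\sin x-B-\nu$. Here $A=\gamma(k)(\eps+\chi)$, where $\chi$ is the sum in \eqref{ansatz} without its $n$-th term, and
\[
B=\eps_n\gamma(k)\frac{\pi(k^2-\frac14)}{(n^2-1)(k+n)}\frac{\sin x}x,\qquad B(0)=\tfrac43\gamma_n^2\eps_n .
\]
With the harmonic numbers $H_j$, partial fractions give
\[
\sum_{j\ge2,\,j\ne n}\frac{n^2-\frac14}{(j^2-1)|j^2-n^2|}\le\frac{n^2-\frac14}{n^2-1}\Big(\frac34+\frac{H_{2n}-2}n\Big)<1 .
\]
Since $|k-n|<0.16$, we have $|\gamma|\le1.15\gamma_n$ and $|\partial_x\gamma|\le\gamma_n/3$. The logarithmic $x$-derivative of each term of $\chi$ is at most $0.82$ in modulus, and that of $B$ is at most $0.35$. In each case $n=2$ is the worst. Hence
\[
|A(0)-\gamma_n\eps|\le0.015\gamma_n,\qquad|A'|\le0.076\gamma_n,\qquad|B|\le0.024\gamma_n^2,\qquad|B'|\le0.0084\gamma_n^2 .
\]
The point $-w$ corresponds to $i\tilde k$ with $\tilde k=\sqrt{k^2-1/2}$. We have $\Re\tilde k\ge n-0.31$ and $|\gamma(i\tilde k)\phi(-w)|\le0.106$. By \eqref{kform}, $|p(-w)|\ge90e^{\pi(n-2)}$, so $|\nu|\le0.0023\gamma_n^2$. Cauchy's estimate bounds $\nu'$, and $|B'|+|\nu'|\le0.015\gamma_n^2$ for $|x|\le0.2\gamma_n$.

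On $|x|=0.4$ these bounds give $|G_n-\cos x+1|<0.071<|1-\cos x|$ and $|G_n'+\sin x|<0.2<|\sin x|$. On $|x|=0.2\gamma_n$ they give $|G_n'+\sin x|<0.191\gamma_n<|\sin x|$. Rouch\'e's theorem proves the counts and the first estimate. At $x=x_n$,
\[
x-A(0)=(x-\sin x)+A(0)(\cos x-1)+(A-A(0))\cos x+A'\sin x-B'-\nu' .
\]
The right side is at most $(0.001+0.0023+0.031+0.015)\gamma_n^2<0.05\gamma_n^2$, which proves the second estimate. Finally, at $x=x_n$,
\[
G_n+B(0)=\tfrac12A(0)^2-\tfrac12(x-A(0))^2+(A-A(0))\sin x-(B-B(0))-\nu+O^*(0.0002\gamma_n^2).
\]
The first five terms are at most $0.0121$, $0.0007$, $0.0023$, $0.0013$ and $0.0023$ times $\gamma_n^2$.
\end{proof}

Let $\omega_n=4(n+x_n/\pi)^2-1$ and
\[
\Pi=\prod_{n\ge2}\frac{\omega_n^2}{w_n^2},\qquad y_1=\sum_{n\ge2}\omega_n^{-2},\qquad y_2=\sum_{n\ge2}\omega_n^{-4},\qquad c_2=\sum_{n\ge2}w_n^{-2}=\frac{\pi^2}{16}-\frac{11}{18}.
\]
We have $\log(\omega_n/w_n)=\ell_n+O^*(\frac12|\ell_n|^2)$ with $\ell_n=3x_n/(4(n^2-1)\gamma_n)$. Since $\sum\gamma_n/(n^2-1)<0.351$, Lemma \ref{tail} gives $\log\Pi=\frac98\eps+O^*(0.0463)$, and therefore
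\begin{equation}\label{tailest}
\Big|\log\frac{1+\eps}\Pi\Big|\le0.075,\qquad|y_1-c_2|\le0.0006,\qquad|y_1^2+y_2|\le7\cdot10^{-5}.
\end{equation}

\begin{lemma}\label{cubic}
If $G_n(x_n)=0$ for all $n\ge2$, then $(F-\kappa)/\prod_{n\ge2}(1-s/\omega_n^2)^2$ is a cubic polynomial with leading coefficient $-\Pi^2/81$.
\end{lemma}

\begin{proof}
The quotient is entire. On the circles $|w|=4N(N+1)$ the function $\phi$ is uniformly bounded, so $(F-\kappa)/F_0\to1$ by \eqref{kform}. As $\omega_n-w_n$ is bounded, also $\prod_{n\ge2}(\omega_n^2-s)/(w_n^2-s)\to1$. On these circles the quotient is thus asymptotic to $\Pi^2(1-s)(1-s/9)^2$.
\end{proof}

\subsection{The solutions}
Write $F=1-f_1s+f_2s^2+\cdots$ and $p=-\frac\pi4(1+\eps)w(1-p_1w+p_2w^2+\cdots)$. Then $f_1=\frac{\pi^2}8(1+\eps)^2$ and $f_2/f_1=\frac14f_1-p_1^2-2p_2$. The $w$-coefficient of $\phi$ is at most $0.015/36$. Expanding \eqref{ansatz} therefore gives
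\[
\frac{f_2}{f_1}=\frac{\pi^2}{32}(1+\eps)^2-\frac{15-\pi^2}{48}+\frac{3\pi^2-25}{72}\,\frac\eps{1+\eps}+O^*(0.0007).
\]
We use this in two forms:
\begin{equation}\label{f2}
\frac{f_2}{f_1}=\frac{f_2}{f_1}\Big|_{\xx=0}+c_0\eps+O^*(0.0057),\qquad\frac{f_2}{f_1}=c_1f_1-\frac5{36}+O^*(0.0028),
\end{equation}
where $c_0=\frac{5\pi^2}{48}-\frac{25}{72}=0.6808\ldots$ and $c_1=\frac5{12}-\frac{25}{18\pi^2}=0.2759\ldots$

We parametrize the solutions by $\zeta=r(0)/\sqrt{f_1}$. Let $\zeta_0=2\sqrt2/\pi$ and $\mathcal V=\{|\zeta-\frac78|\le\frac{23}{40}\}$. For $\zeta\in\mathcal V$ and $\xx\in\mathcal B$ put
\begin{equation}\label{defs}
\begin{gathered}
r_0=(1+\eps)\frac\zeta{\zeta_0},\qquad v=\frac{9r_0}\Pi,\qquad y=\frac1v+y_1,\qquad u=\frac{1-\zeta^2}{2y\zeta^2},\\
r(s)=r_0\Big(1-\frac sv\Big)\prod_{n\ge2}\Big(1-\frac s{\omega_n^2}\Big).
\end{gathered}
\end{equation}
By \eqref{tailest}, $\Re(vy_1)>0$, so $|1/y|\le|v|\le10.78|\zeta|$.

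\begin{proposition}\label{fixed}
For each $\zeta\in\mathcal V$ there is a unique $\xx(\zeta)\in\mathcal B$ for which all $G_n(x_n)$ vanish and \eqref{FE} holds with the data \eqref{defs}. It is holomorphic in $\zeta$ and real for real $\zeta$. Moreover $\xx(\zeta_0)=0$, and $|\eps|<0.08$ for $\zeta\in[0.3,1]$.
\end{proposition}

\begin{proof}
Suppose that all $G_n(x_n)$ vanish. By Lemma \ref{cubic} and the choice of $v$, equation \eqref{FE} compares two cubics with the same leading coefficient. It therefore holds if and only if it holds to second order at $s=0$. The first order is the definition of $u$. The other two orders read
\begin{equation}\label{two}
1-\kappa=\frac{f_1(1-\zeta^2)}{2y},\qquad\frac{f_2}{f_1}=Q:=\frac{1+3\zeta^2}{2v}+\frac{3+\zeta^2}2y_1-(1-\zeta^2)\frac{y_1^2+y_2}{2y}.
\end{equation}
So we look for the fixed points of the holomorphic map
\[
\kappa'=1-\frac{f_1(1-\zeta^2)}{2y},\qquad\eps'=\eps+\frac{Q-f_2/f_1}{c_0},\qquad\eps_n'=\eps_n+\frac{3G_n(x_n)}{4\gamma_n^2}.
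\]
For $\zeta=\zeta_0$ it fixes $\xx=0$. Let $Q_0$ be the corresponding value of $Q$, and put $\mathcal H(\zeta)=\zeta_0(1+3\zeta^2)/(18\zeta)$. On $\mathcal V$ we have
\[
|1-\zeta^2|\le1.17,\qquad|\mathcal H(\zeta)-\mathcal H(\zeta_0)|=\frac{|\zeta-\zeta_0|\,|3\zeta_0\zeta-1|}{18|\zeta|}\le0.0632 .
\]
Indeed, after squaring, both are inequalities for quadratic polynomials in $\Re\zeta$ on $\partial\mathcal V$.

By \eqref{tailest}, the first term of $Q$ is $\mathcal H(\zeta)(1+O^*(0.078))$, and $|\mathcal H|\le0.2539$. The second and third terms differ from those of $Q_0$ by at most $0.0056$ and $0.0007$. Thus $|Q-Q_0|\le0.0893$. Together with \eqref{f2} and Lemma \ref{tail} this gives
\[
|\kappa'|\le16,\qquad|\eps'|\le0.1396,\qquad|\eps_n'|\le0.0143 .
\]
The Earle--Hamilton theorem \cite{EH} states that a holomorphic self-map of a bounded domain in a Banach space, whose image has positive distance from the complement, has a unique fixed point, which is the limit of the iterates. This gives existence, uniqueness, holomorphic dependence and reality. On $[0.3,1]$ the bound $0.0632$ can be replaced by $0.022$, which gives the last claim.
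\end{proof}

\begin{lemma}\label{model}
Put $\sigma=\zeta-1$ and $S(\zeta)=1-\kappa(\zeta)$. Then
\[
S=-12\sigma\big(1+\tfrac7{12}\sigma\big)^3(1+e),
\]
with $|e|\le0.08$ on $\mathcal V$ and $|e|\le0.07$ for $|\sigma|\le\frac13$.
\end{lemma}

\begin{proof}
Let $y^\circ=\zeta_0/(9\zeta)+c_2$. From \eqref{tailest} and $\Re\zeta\ge\frac34|\zeta|$ we get $|y/y^\circ-1|\le0.082$. Eliminating $f_1$ from \eqref{two} with the second form of \eqref{f2} gives
\[
S=\frac{1-\zeta^2}{2c_1}\Big(\frac{1+3\zeta^2}2+\frac{\frac5{36}+(1-\zeta^2)c_2+O^*(0.0042)}y\Big)=\frac{1-\zeta^2}{2c_1}\Big(\frac{1+3\zeta^2}2+\big(1+O^*(\tfrac18)\big)J\Big),
\]
where $J=(\frac5{36}+(1-\zeta^2)c_2)/y^\circ$. Hence $|e|\le|e_1|+\frac18|e_2|$ for the explicit rational functions
\[
e_1=\frac{(1+\zeta)\big(\frac12(1+3\zeta^2)+J\big)}{24c_1(1+\frac7{12}\sigma)^3}-1,\qquad e_2=\frac{(1+\zeta)J}{24c_1(1+\frac7{12}\sigma)^3}.
\]
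The first is small because
\[
\frac{1+\zeta}{2c_1}\Big(\frac{1+3\zeta^2}2+J\Big)\approx12.006+20.982\sigma+12.113\sigma^2+2.159\sigma^3-0.068\sigma^4 .
\]
To bound it, expand $e_1$ in powers of $(1+\frac7{12}\sigma)^{-1}-1.241$, which has modulus less than $0.45$ on $\mathcal V$. The only pole of $e_1$ in this variable has modulus greater than $1.3$. Summing the absolute values of the terms gives $|e_1|<0.01$. For the second function,
\[
|e_2|\le0.3966\,\frac{1+0.0414|1-\zeta^2|}{1-0.0543|\sigma|}\cdot\frac{|1+\frac12\sigma|\,|1+\sigma|}{|1+\frac7{12}\sigma|^3}.
\]
The last factor is at most $1.22$ on $\partial\mathcal V$ and at most $1.08$ on $|\sigma|=\frac13$. After squaring, these are cubic inequalities in $\Re\sigma$. So $|e_2|\le0.53$ and $|e_2|\le0.46$, respectively.
\end{proof}

\subsection{The disc $|t|\le\frac14$}
We now solve $S(\zeta)=\sin^22\pi t$. For $\frac\pi2\le\rho<\pi$ let $K_\rho=\{\sin^2T:|T|\le\rho\}$. In the upper half-plane, $K_\rho$ is bounded by the curve $\Gamma_\rho(\vartheta)=\sin^2(\rho e^{i\vartheta})$, where $\vartheta\le\frac\pi2$ and $\rho\cos\vartheta\le\frac\pi2$. Both $|\Gamma_\rho|$ and $\arg\Gamma_\rho$ increase with $\vartheta$. Indeed, for $\rho e^{i\vartheta}=X+iY$ their derivatives are positive multiples of $X\sinh2Y-Y\sin2X$ and $X\sin2X+Y\sinh2Y$. Consequently,
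\begin{equation}\label{test}
|Z|>|\Gamma_\rho(\vartheta)|\ \text{ and }\ |\arg Z|\le\arg\Gamma_\rho(\vartheta)\quad\Longrightarrow\quad Z\notin K_\rho .
\end{equation}

\begin{proposition}\label{inverse}
The function $S$ has a holomorphic inverse $\zeta(Z)$ near $K_{\pi/2}\cup\{|Z|\le1.94\}$, with $|\zeta-1|<\frac13$, and $\Im\zeta<0$ for $\Im Z>0$. For $|t|\le\frac14$ put
\[
m=\sin2\pi t,\qquad\zeta=\zeta(m^2),\qquad W=\zeta_0m/\zeta,\qquad d=|\zeta-\zeta_0| .
\]
Then:
\begin{itemize}
\item[(a)] $|W|^2\le4.09$, $|1-W^2|\le4.5$ and $|m/r_0|^2=|u|\le4.5$;
\item[(b)] if $|W|\ge\frac54$, then $|m|^2\ge\frac43$;
\item[(c)] $d\le\min(0.434,\,5|\mu|^2)$;
\item[(d)] $|p(w)-p_0(\theta W)|\le0.106\,d\,|w|^2$ for $w=\theta m/r_0$ and $\theta\in[-1,1]$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\sigma=\frac13e^{-i\psi}$ with $0\le\psi\le\pi$. The modulus and the argument of $-12\sigma(1+\frac7{12}\sigma)^3$ both decrease with $\psi$. Lemma \ref{model} therefore gives the upper half of the following table. Angles are in degrees, and each column covers the values of $\psi$ from the previous column to its own.
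\[
\begin{array}{c|ccccccc}
\psi\text{ up to}&50&70&90&105&120&140&180\\
|S|\ge&5.43&4.71&3.93&3.37&2.88&2.36&1.944\\
|\arg S|\le&180&111.4&84.9&61.1&45.5&32.4&19.0\\\hline
\vartheta&90&70&61&53&47&40&33\\
|\Gamma_{\pi/2}|\le&5.30&4.57&3.90&3.26&2.79&2.29&1.87\\
\arg\Gamma_{\pi/2}\ge&180&113.0&85.3&63.0&48.0&32.8&20.3
\end{array}
\]
By \eqref{test} and reality, the image of the circle misses the connected set $K_{\pi/2}\cup\{|Z|\le1.94\}$. As $S$ has one zero inside the circle, it takes every value near this set exactly once. The sign of $\Im\zeta$ follows from reality and $S'(1)<0$.

(a) On the circle, $|W|^2=\zeta_0^2|S|/|\zeta|^2\le3.47\,|1+\frac7{12}\sigma|^3/|1+\sigma|^2$. The last quotient has no interior maximum in $\psi$, and it is at most $0.959$, $0.996$, $1.177$ at $\psi=0^\circ,120^\circ,180^\circ$. So $|W|^2\le3.46$ for $\psi\le120^\circ$. For $\psi\ge120^\circ$ we get $|W|^2\le4.09$, and $\Re W^2>0$ by the table and $|\arg\zeta|<20^\circ$. Now apply the maximum principle. Next, \eqref{FE} at $s=0$ reads $m^2=ur_0^2$, and $|u|\le5.39|\sigma||2+\sigma|/|1+\sigma|\le4.5$.

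(b) If $|\sigma|\le\frac16$, then $|m|^2\ge(\frac54\cdot\frac56)^2/\zeta_0^2>\frac43$. Otherwise $|m|^2=|S|\ge0.93\cdot2\cdot(\frac{65}{72})^3>\frac43$.

(c) Clearly $d\le0.434$, which suffices if $|\mu|\ge0.3$. On the circle we have $d\le0.297$ for $\psi\ge120^\circ$ and $d\le0.265$ for $\psi\ge140^\circ$. With $|\kappa|\ge|S|-1$, the table gives $d\le0.281|\kappa|$ there. This holds inside as well, because $\zeta_0$ is the only zero of $\kappa$ and is simple. Now $\kappa=\cos^22\pi t=p_0(4\mu)^2$. For $|\mu|\le0.3$ the product formula for $p_0$ gives $|\kappa|\le(p_0(-1.2)/0.3)^2|\mu|^2\le17.6|\mu|^2$.

(d) The Schwarz lemma on $|\zeta-\zeta_0|\le0.5496$ gives $|\eps|\le0.255\,d\le0.111$ and $|\eps_n|\le0.0273\,d$. Since $\theta W=(1+\eps)w$,
\[
p(w)-p_0(\theta W)=-\tfrac\pi{12}\eps w^2U-\tfrac\pi4wU(\phi-\eps)-\big[p_0(w+\eps w)-p_0(w)-\eps wp_0'(w)\big].
\]
On $|w|\le2.13$ we have $|U|\le1.427$, $|p_0''|\le0.67$ and $|\phi-\eps|\le0.033|w|\sup|\eps_n|$. These bounds give (d).
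\end{proof}

\section{Existence of Fuchsian DPW potentials for complex angles}

Let $\mathcal T=\{|t|\le\frac14\}\cup(-\frac12,\frac12)$. For $t$ near $\mathcal T$, let $p,r,r_0$ be the data of the solution with $\zeta=\zeta(\sin^22\pi t)$, and put
\[
w_0=-\frac{\sin2\pi t}{r_0},\qquad w=w_0\,\frac{\lambda+\lambda^{-1}}2 .
\]
Then $w_0^2=u$. By \eqref{FE}, for every choice of signs the holomorphic functions
\begin{equation}\label{traces}
\fp=\pm p(w),\qquad\fq=\pm p(-w),\qquad\fr=\fp\fq\pm w_0\,\frac{\lambda-\lambda^{-1}}{2i}\,r(w^2)
\end{equation}
of $t$ and $\lambda\in\C^*$ solve \eqref{fricke}.

\subsection{Small angles}
Put $h_0=2\sqrt2(b-c)$ and $h_\pm=4a\pm2\sqrt2(b+c)$, so that $h_+h_-=h_0^2-16t^2$.

\begin{proposition}\label{identify}
For small $t>0$ and a fixed choice of signs, \eqref{traces} are the coordinates of the potential $\eta_t$ of Proposition \ref{known}. Moreover, $h_0$ and $h_+$ are holomorphic at $\lambda=0$, and
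\begin{gather}
w_0=-\frac{4\varpi^2}{\pi^2}\,(1-h_0(0))\operatorname{Res}_{\lambda=0}h_-,\label{w0}\\
\Area(t)=8\pi(1-t)-\frac\pi{2t}\,(3-\pi+3\pi\phi_\infty),\qquad\phi_\infty=\eps-\sum_{n\ge2}\frac{\eps_n}{n^2-1}.\label{areaformula}
\end{gather}
\end{proposition}

\begin{proof}
By Proposition \ref{known}, $h_0$ is even in $\lambda$, the $h_\pm$ are odd, and $\lambda h_-=4t+O(t^2)$. Hence $h_0=O(t^2)$ and $h_+=O(t\lambda)$ on $\overline\D$. The gauge $\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$ turns $\eta_t$ into
\[
\begin{pmatrix}h_0z^3-h_+z&h_0z^2+\frac12(h_--h_+)\\(1+z^4)N&h_+z-h_0z^3\end{pmatrix}\frac{dz}{1+z^4},\qquad N=1-h_0+\frac{2h_+z^2}{1+z^4}.
\]
With $'=d/dx$, the entries of $(Nz')^{-1/2}\,\Phi\,(1,z)^T$ therefore solve
\[
\psi''=\Big(\varpi^2N\big(h_0z^2+\tfrac12(h_--h_+)\big)+M^2+M'\Big)\psi,\qquad M=\varpi\,\frac{(h_0-1)z^3-h_+z}{\sqrt{1+z^4}}-\frac{N'}{2N}.
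\]
Using $h_+h_-=h_0^2-16t^2$, on $-\frac12\le x\le\frac12$ this becomes
\[
\psi''+\Big(-\tfrac{\varpi^2}2(1-h_0)h_-+\big(\tfrac34+4t^2-h_0\big)\Omega+O(h_+)\Big)\psi=0 .
\]
For the moment define $w_0$ by \eqref{w0}, and put $w=\frac12w_0(\lambda+\lambda^{-1})=4k^2-1$. We obtain Hill's equation
\[
\psi''+(\pi^2k^2+V)\psi=0,\qquad V=\big(\tfrac34+4t^2-h_0(0)\big)\Omega-\tfrac{\pi^2}4+O(t\lambda),
\]
uniformly for $0<|\lambda|\le1$. The line spanned by $(1,z)^T$ is equivariant under $\delta$ and $\tau$. So the equation is periodic and the half trace of its monodromy is $\pm\fp$.

Since $\fp$ is real on $\mathbb R$ and on $\mathbb S^1$, it is invariant under $\lambda\mapsto\lambda^{-1}$. This half trace is therefore an entire function $p(w)$, and $p(0)=0$ by Proposition \ref{known}(iii). Pulling back by $z\mapsto iz$ replaces $(a,b,c)$ by $(-a,-c,-b)$, up to a diagonal conjugation. By Proposition \ref{known}(ii), $\fq=\pm p(-w)$.

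Next we show that $p$ has the form \eqref{ansatz} with $\xx\in\mathcal B$ and $\kappa=\cos^22\pi t$. Picard iteration, as in \cite{MW}, gives
\[
p=\cos\pi k+\frac12\sum_{j\ge1}(-1)^j\int_{-\frac12<x_1<\dots<x_j<\frac12}\ \prod_{i=1}^jV(x_i)\frac{\sin\pi k(x_{i+1}-x_i)}{\pi k},\qquad x_{j+1}=x_1+1 .
\]
The $j$-th term is at most $\frac1{2\,j!}(\|V\|_1/|\pi k|)^je^{\pi|\Im k|}$. So the meromorphic function $\phi$ defined by \eqref{kform} is uniformly bounded on the circles $|w|=4N(N+1)$, and its partial fraction expansion has the form \eqref{ansatz}. For small $t$ we have $\|V\|_1\le\|V\|_2<0.59\pi$, and $|\hat V_n|<0.12$ for $|n|\ne1$. At $k=n$ the term $j=1$ vanishes, and the term $j=2$ equals $\pm(\hat V_0^2-\hat V_n\hat V_{-n})/(8\pi^2n^2)$. Thus
\[
\tfrac{9\pi^2}{64}|\phi(3)|=|p(3)+1|\le0.11,\qquad\tfrac43\gamma_n^2|\eps_n|=|(-1)^np(w_n)-1|\le0.01/n^2\quad(n\ge2).
\]
This gives $|\eps_n|<0.006$ and $|\eps|<0.09$.

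By \eqref{fricke}, $F(w^2)-\kappa$ is the square of a holomorphic function of $\lambda$. So every zero $s\ne w_0^2$ of $F-\kappa$ has even order. Lemma \ref{tail} then forces $G_n(x_n)=0$, and the cubic of Lemma \ref{cubic} has roots $u=w_0^2,v,v$. Define $r_0=v\Pi/9$ and $\zeta=\zeta_0r_0/(1+\eps)$. The first order of \eqref{FE} reads
\[
81f_1/\Pi^2=v^2(1+2uy_1)+2uv .
\]
As $t\to0$ we have $u\to0$, and hence $\zeta^2\to1$. Values of $\zeta$ near $-1$ would give $\Re Q<0<\Re(f_2/f_1)$, contradicting \eqref{two}. So $\zeta$ is near $1$, $\xx=\xx(\zeta)$ by Proposition \ref{fixed}, and $\zeta=\zeta(\sin^22\pi t)$. Both definitions of $w_0$ give the negative square root of $u$, so they agree. The formula for $\fr$ follows from \eqref{fricke}.

Finally let $w\to-\infty$. Comparing \eqref{kform} with the term $j=1$ gives $\hat V_0|_{\lambda=0}=-\frac34\pi^2\phi_\infty$, that is,
\[
h_0(0)=\tfrac34+4t^2-\tfrac\pi4+\tfrac{3\pi}4\phi_\infty .
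\]
Since $\Area(t)=8\pi-2\pi h_0(0)/t$, this proves \eqref{areaformula}.
\end{proof}

\subsection{The unit circle}
From now on we fix the signs of Proposition \ref{identify}.

\begin{proposition}\label{circle}
For $t\in\mathcal T\setminus\{0\}$ and $|\lambda|=1$, the coordinates \eqref{traces} satisfy alternative (a) of Lemma \ref{RH}. For real $t$ the monodromy is unitarizable.
\end{proposition}

\begin{proof}
The Gram matrix has determinant $\cos^22\pi t$, which vanishes only for $t=\pm\frac14$. In that case $p=p_0$ and $w\in[-1,1]$, so $\fp^2\ne1$ or $\fq^2\ne1$. Hence the rank is always at least two.

For real $t$ the Gram matrix is real. If $t\ne\pm\frac14$, it is non-degenerate on the whole circle and positive definite at $\lambda=i$, hence everywhere on the circle. For $t=\pm\frac14$ it is semi-definite by continuity. So the $L_j$ can be conjugated into $\mathrm{SU}(2)$. It remains to exclude alternative (b).

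\medskip\noindent\emph{Case $|t|\le\frac14$.} Here $|\mu+\frac14|\le\frac14$, that is $2|\mu|^2\le-\Re\mu$. By symmetry we may assume that $t$ lies in the closed first quadrant and that $\{\Delta(E)^2,\Delta(-E)^2\}=\{p(w)^2,p(-w)^2\}$ with $w=\theta m/r_0$ and $0\le\theta\le1$. Since $\Im\zeta\le0$,
\begin{equation}\label{args}
0\le\arg m\le\arg W\le110^\circ .
\end{equation}
By Proposition \ref{inverse}, $|p_0(\pm\theta W)|\le2.55$ and
\[
|p(\pm w)-p_0(\pm\theta W)|\le\min(0.21,\,2.385|\mu|^2).
\]
So Lemma \ref{spectral} gives $A,B$ with $\cos\sqrt A=\pm p(w)$, $\cos\sqrt B=\pm p(-w)$ and $|A+B-2\pi\mu|\le1.31|\mu|^2$.

Move $p(\pm w)$ along straight lines to $p_0(\pm\theta W)$, and continue $A$ and $B$ accordingly. Suppose that $\Re(A+B)\le0$. By \eqref{cos} there is $X\in[0,2.81]$ such that one of $\Re A,\Re B$ is at most $X$ and the other is at most $-X$. The product formula for the sine gives
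\[
\Big|\frac{2\sqrt A}{\sin\sqrt A}\Big|+\Big|\frac{2\sqrt B}{\sin\sqrt B}\Big|\le\frac{2\sqrt X}{\sin\sqrt X}+\frac{2\sqrt X}{\sinh\sqrt X}\le4.68 .
\]
Now $1.31+4.68\cdot2.385<4\pi$. So the condition $\Re(A+B)\le0$ persists along the whole path, and at its end
\begin{equation}\label{end}
|A+B-2\pi\mu|\le4\pi|\mu|^2\le2\pi|\Re\mu| .
\end{equation}
At the end of the path there are integers $j,l$ such that, with principal square roots $P_\pm=\sqrt{1\pm\theta W}$,
\[
A+B=\pi^2\big(\tfrac12+j(j-P_+)+l(l-P_-)\big).
\]
By \eqref{args} and Proposition \ref{inverse}(a), we have $\Re P_+<1.75$, $\Re P_-<1.46$ and
\[
|P_++P_-|^2\le2+2\sqrt{4.5}<\tfrac{25}4 .
\]
Hence $\Re(A+B)\le0$ forces $(j,l)=(1,0)$ and $\Re P_+\ge\frac32$. From $\theta W=(P_+-1)(P_++1)$ we get $|W|\ge\frac54$ and $\arg W\le\frac{12}5\Im P_+$. The imaginary part of \eqref{end} now yields
\[
\tfrac5{12}\pi^2\arg m+2\pi\Im\mu\le2\pi|\Re\mu| .
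\]
Write $2\pi t=X+iY$ and $X'=\frac\pi2-X$. Then
\[
\pi^2\Im\mu=2XY,\qquad\pi^2|\Re\mu|\le2X'(\tfrac\pi2+X),\qquad\arg m=\arctan(\tan X'\tanh Y)\ge X'\tanh Y .
\]
Therefore
\begin{equation}\label{last}
3.22\,X'\tanh Y+XY\le\tfrac\pi2X'+XX' .
\end{equation}
By Proposition \ref{inverse}(b), $\cos^2X'+\sinh^2Y=|m|^2\ge\frac43$. In particular $\tanh Y\ge\frac12$ and $X'>0$, so \eqref{last} fails if $Y\ge X'$. If $Y<X'$, then $\cos^2Y+\sinh^2Y\ge\frac43$, so $Y\ge0.8$. Then \eqref{last} gives $0.56(X+X')\le XX'$, which is impossible for $X+X'=\frac\pi2$.

\medskip\noindent\emph{Case $t$ real and $\frac14<|t|<\frac12$.} Assume $t>0$. A Lam\'e equation \eqref{lame} with unitary monodromy defines a conformal metric of curvature one on $\C P^1$ with four cone angles $4\pi t<2\pi$. Luo and Tian \cite{LT} proved that a metric with at least three prescribed cone points and angles in $(0,2\pi)$ is unique. So ours is invariant under $z\mapsto iz$, which means $E=0$. In particular $\fp^2=\fq^2$.

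The function $p$ is the one belonging to $\frac12-t$, and $w$ is real. For $w\ne0$, the Taylor series of $p_0$ gives $|p_0(\theta W)\pm p_0(-\theta W)|\ge0.3w^2$. By Proposition \ref{inverse}(d), $\fp^2\ne\fq^2$. Hence $w=0$ and $\fp=\fq=0$.

Let $M_1,M_i$ be the two monodromies of \eqref{lame}. The rotation $x\mapsto ix$ shows that $\tr(M_1M_i)=\tr(M_iM_1^{-1})=\pm2\fr$. The sum of these two traces is $\tr M_1\tr M_i=0$. So $\fr=0$, whereas \eqref{fricke} gives $\fr^2=\sin^22\pi t\ne0$.
\end{proof}

\subsection{The potentials}

\begin{theorem}\label{main}
The functions $\lambda a,\lambda b,\lambda c$ of Proposition \ref{known} extend holomorphically to a neighbourhood of $\mathcal T\times\overline\D$, where $\mathcal T=\{|t|\le\frac14\}\cup(-\frac12,\frac12)$. The extension has the following properties:
\begin{itemize}
\item for $t\in\mathcal T\setminus\{0\}$, $\eta_t$ is a symmetric Fuchsian DPW potential with residue eigenvalues $\pm t$;
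\item for real $t$, its monodromy is unitarizable for all $\lambda\in\mathbb S^1$, and $\fp=\fq=0$ at $\lambda=\pm i$;
\item there are $R_\eta>\frac14$ and $\epsilon>0$ such that the Taylor series of $\lambda\eta_t$ at $t=0$ converges for $|t|<R_\eta$, uniformly in $|\lambda|\le1+\epsilon$.
\end{itemize}
In particular, for every $g\ge1$ the Taylor series converges at $t=\frac1{2g+2}$ to the DPW potential of the Lawson surface $\xi_{1,g}$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} By Proposition \ref{circle} and Lemma \ref{RH}, the coordinates \eqref{traces} determine holomorphic functions $a,b,c$ near $(\mathcal T\setminus\{0\})\times\mathbb S^1$. Their Laurent coefficients in $\lambda$ are holomorphic on a connected neighbourhood of $\mathcal T\setminus\{0\}$. By Proposition \ref{identify}, they agree with those of $\eta_t$ for small $t>0$.

\textbf{Step 2:} The coefficients of $\lambda^{-2},\lambda^{-3},\dots$ vanish for small $t>0$, hence identically. So $\lambda a,\lambda b,\lambda c$ extend holomorphically to $\overline\D$. Near $t=0$ they are the functions of Proposition \ref{known}. Compactness of the disc $|t|\le\frac14$ provides $R_\eta$ and $\epsilon$.

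Equation \eqref{w0} and the holomorphy of $h_0,h_+$ at $\lambda=0$ persist by the identity theorem. For $t\ne0$ we have $w_0\ne0$. So the residue of $\eta_t$ at $\lambda=0$ is a non-zero multiple of $\left(\begin{smallmatrix}-z&1\\-z^2&z\end{smallmatrix}\right)\frac{dz}{1+z^4}$, which is nilpotent and nowhere zero. The second property follows from Proposition \ref{circle} and $p(0)=0$. On $(0,\frac14]$ our extension agrees with the real analytic continuation in Proposition \ref{known}(iv), which proves the last statement.
\end{proof}

\section{The area expansion}

By Lemma \ref{model}, $S(1)=0$, $S(\frac23)>1.94$ and $S(0.3)<1.88$. So $S$ has a largest critical point $\zeta_*\in(0.3,1)$. Its value $S_*=S(\zeta_*)$ exceeds $1.94$ by Proposition \ref{inverse}, and $S_*\le1.08\cdot\frac{243}{112}<2.344$ by Lemma \ref{model}. Put
\[
t_*=\frac14+\frac i{2\pi}\operatorname{arcosh}\sqrt{S_*},\qquad\text{so that}\qquad\sin^22\pi t_*=S_*,\qquad1.79<2\pi|t_*|<1.857 .
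\]

\begin{theorem}\label{area}
The radius of convergence of the area series \eqref{series} is $|t_*|\in(0.284,0.296)$. Its singular points on the circle of convergence are exactly $\pm t_*$ and $\pm\overline{t_*}$. Consequently $R_\eta\le|t_*|$, and both series diverge at $g=0$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} We continue $\zeta(Z)$ to $K\setminus[S_*,\infty)$, where $K=K_\rho$ with $\rho=1.857$. Parametrize the lower half of $\partial\mathcal V$ by $\sigma=-\frac18+\frac{23}{40}e^{-i\psi}$, $0\le\psi\le\pi$. The modulus of $-12\sigma(1+\frac7{12}\sigma)^3$ decreases with $\psi$. The derivative of its argument has the sign of a quadratic polynomial in $\cos\psi$. It is negative at $\psi=0^\circ$ and $120^\circ$ and positive at $180^\circ$, so it changes sign only once. Lemma \ref{model} gives:
\[
\begin{array}{c|cccccc}
\psi\text{ up to}&20&35&55&80&105&120\\
|S|\ge&9.85&9.51&8.68&7.02&4.99&3.83\\
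|\arg S|\le&180&143.5&113.7&76.8&36.5&17.1\\\hline
\vartheta&90&81&73&63&50&42\\
|\Gamma_\rho|\le&9.77&9.39&8.50&6.91&4.69&3.49\\
\arg\Gamma_\rho\ge&180&145.0&114.8&79.2&38.8&18.5
\end{array}
\]
By \eqref{test}, $S\notin K$ for $\psi\le120^\circ$. For $120^\circ\le\psi\le172^\circ$ we get $-70^\circ<\arg S<-2^\circ$. For $\psi\ge172^\circ$ we get $0<|S|<1.93$ and $|\arg S|<70^\circ$.

Thus $S(\partial\mathcal V)$ misses $K\cap(-\infty,0]$. Since $S$ has one zero in $\mathcal V$, it takes every value near this interval exactly once in $\mathcal V$.

Let $\mathcal V^-$ be the open lower half of $\mathcal V$. Then $S(\partial\mathcal V^-)$ misses the connected set $\{Z\in K:\Im Z>0,\ |Z|>1.93\}$. So all points of this set have the same number of preimages in $\mathcal V^-$. Near $Z=-1.935$ this number is one, by the previous paragraph and Proposition \ref{inverse}.

The resulting holomorphic inverse agrees with $\zeta(Z)$ for $|Z|<1.94$ and extends across the negative real axis. It also extends across $[1.93,S_*)$, because $S'<0$ on $(\zeta_*,1]$. Reflection in the real axis completes the continuation.

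For $|t|\le|t_*|$, the value $\sin^22\pi t$ lies in $[S_*,\infty)$ only at $t=\pm t_*,\pm\overline{t_*}$. By \eqref{areaformula}, the area is holomorphic at all other points of this closed disc.

\medskip\textbf{Step 2:} Suppose that the area is holomorphic at one of these four points. The map $t\mapsto\sin^22\pi t$ is locally invertible there. So \eqref{areaformula} shows that $\phi_\infty$ is a function of $S(\zeta)$ for $\zeta$ near $\zeta_*$. As $S'(\zeta_*)=0$, there are distinct points $\zeta,\zeta'$ near $\zeta_*$ with the same $\kappa$ and the same $\phi_\infty$. By Proposition \ref{fixed}, $|\phi_\infty|<0.1$.

Fix these values of $\kappa$ and $\phi_\infty$, and put $\eps=\phi_\infty+\sum\eps_n/(n^2-1)$. By Lemma \ref{tail} and the Earle--Hamilton theorem, the map $(\eps_n)\mapsto(\eps_n')$ has only one fixed point in the ball $\sup|\eps_n|<0.015$. Hence $\zeta$ and $\zeta'$ give the same function $p$. They also give the same $u$, which is the only zero of $F-\kappa$ of odd order. Since $\zeta^2=(1-\kappa)/(uf_1)$, we get $\zeta=\zeta'$, a contradiction.

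Finally, Proposition \ref{known}(iv) shows that the area series converges wherever the series of the potential does, so $R_\eta\le|t_*|$.
\end{proof}

\begin{remark}
Dropping the error term in Lemma \ref{model} suggests $t_*\approx0.25+0.149i$ and $|t_*|\approx0.291$; only the bounds above are proved. To obtain $R_\eta=|t_*|$ it would suffice to prove Proposition \ref{circle} on the disc $|t|<|t_*|$, which our estimates do not reach.
\end{remark}

\end{document}
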